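# A short proof of the Shpilrain–Yu theorem on equivalent cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shpilrain and Yu stated the following theorem: if every injective endomorphism of $\mathbf C[x_1,\dots,x_n]$ fixing $p$ is an automorphism, then every polynomial stably equivalent to $p$ is equivalent to $p$. We give a half-page proof based on one explicit substitution. The proof works over any field and shows more: the automorphism that gives the stable equivalence already restricts to an equivalence.

## 1. Introduction

Let $K$ be a field, and let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_k)$ be variables, with $n,k\ge1$. All homomorphisms are $K$-algebra homomorphisms. For $f\in K[x]^n$, we write $x\mapsto f$ for the endomorphism of $K[x]$ that sends each $x_i$ to $f_i$.

Polynomials $p,q\in K[x]$ are *equivalent* if an automorphism of $K[x]$ takes $p$ to $q$. They are *stably equivalent* if, for some $k$, an automorphism of $K[x,y]$ does so. We call $p$ a *test polynomial* (for injective endomorphisms, see [ES]) if every injective endomorphism of $K[x]$ that fixes $p$ is an automorphism.

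### Known results

The main result of Shpilrain and Yu on stable equivalence is the following.

**Theorem A** ([SY, Theorem 1.5]). *If $p\in\mathbf C[x]$ is a test polynomial, then every $q\in\mathbf C[x]$ stably equivalent to $p$ is equivalent to $p$.*

By Jelonek [J], a generic complex polynomial of degree greater than $n$ is a test polynomial. For $n\ge3$ the hypothesis cannot be dropped, by examples of Moser-Jauslin and Poloni [MP] and Poloni [P].

There are also positive results under other hypotheses. For $n=2$, stable equivalence always implies equivalence. This is due to Makar-Limanov, van Rossum, Shpilrain and Yu [MRSY] in characteristic zero and to Dryło [D2] in general. Dryło [D1] also settled the case of non-uniruled hypersurfaces.

### What is new

We prove the following strengthening of Theorem A, using none of the results above.

**Theorem B.** *Let $K$ be any field and let $p\in K[x]$ be a test polynomial. Let $\varphi$ be an automorphism of $K[x,y]$ such that $q=\varphi(p)$ lies in $K[x]$. Then*
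$$\varphi(K[x])=K[x].$$
*In particular, the restriction of $\varphi$ is an automorphism of $K[x]$ taking $p$ to $q$.*

The main contribution is the proof, which is compared with the earlier approach in Section 3. To my knowledge, the conclusion $\varphi(K[x])=K[x]$ is also new for arbitrary test polynomials. Conclusions of this type are familiar under other hypotheses as strong invariance or strong cancellation [AEH, IF, D1].

The idea of substituting polynomials in $x$ for the extra variables $y$, and then applying the test property, comes from [SY]. The new idea is to make this substitution a perturbation of one that gives the identity. Injectivity is then automatic.

## 2. Proof of Theorem B

Put $P(x,y)=(\varphi(x_1),\dots,\varphi(x_n))$, so that $p(P(x,y))=q(x)$. Setting $y=0$ in the identity $P(\varphi^{-1}(x),\varphi^{-1}(y))=x$ gives tuples $g\in K[x]^n$ and $h\in K[x]^k$ with
$$P(g,h)=x. \tag{1}$$

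Let $m=(x_1\cdots x_n)^2$. For an arbitrary $w\in K[x]^k$, consider the endomorphism
$$\psi:\ x\mapsto P(g,\,h+mw)$$
of $K[x]$. It fixes $p$, because
$$p(P(g,h+mw))=q(g)=p(P(g,h))=p.$$
By (1), $\psi(x_i)\equiv x_i \pmod m$. Hence
$$\psi(x_i)=x_iu_i\qquad\text{with } u_i\in K[x],\ \ u_i(0)=1.$$

Thus $\psi$ sends each monomial to itself plus terms of higher degree. So it preserves the lowest homogeneous part of every nonzero polynomial, and is injective. Since $p$ is a test polynomial, $\psi$ is an automorphism. Then $x_iu_i=\psi(x_i)$ is irreducible, so $u_i$ is constant, and $u_i=1$.

We have shown that $P(g,h+mw)=x$ for every $w\in K[x]^k$. The entries of $P(g,y)-x$, viewed as polynomials in $y$ over the domain $K[x]$, therefore vanish on the product of the infinite sets $h_j+mK[x]$. So they are zero:
$$P(g,y)=x. \tag{2}$$

In particular $P(g,0)=x$, so the endomorphism $\gamma:x\mapsto g$ of $K[x]$ is surjective. It is also injective, since $n$ generators of a domain of transcendence degree $n$ are algebraically independent. Extend $\gamma$ to an automorphism of $K[x,y]$ fixing $y$. Then (2) says that $\gamma(\varphi(x_i))=x_i$ for all $i$. Hence $\varphi$ agrees on $K[x]$ with the automorphism $\gamma^{-1}$ of $K[x]$. $\blacksquare$

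Taking $K=\mathbf C$ gives Theorem A, for any number of added variables.

## 3. Comparison with the earlier proof

The only earlier proof of Theorem A that I know is that of Shpilrain and Yu. Descriptions and numbering here refer to the arXiv text of [SY]; I have not compared it with the journal text. That proof has three stages.

1. It reduces to the case where $\varphi$ is tame, using a stable tameness statement [SY, Theorem 1.2].
2. It proves a specialization result: for some $v\in K[x]^k$, the endomorphism $x\mapsto P(x,v)$ is injective [SY, Proposition 2.4]. The argument is an induction on a tame factorization of $\varphi$, with an auxiliary lemma and two cases. It is written out only for $k=1$.
3. It applies this result to both $\varphi$ and $\varphi^{-1}$, composes the two injective maps, and invokes the test property.

The first stage has a gap. The proof of [SY, Theorem 1.2] uses the identity
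$$x+F\bigl(y-F^{-1}(x)\bigr)=F(y)$$
for an arbitrary polynomial automorphism $F$. For $F=(x_1+x_2^2,\,x_2)$ and $y=0$, the first component of the left side is $2x_2^2$, while that of the right side is $0$. We do not use the stable tameness statement and make no claim about its truth.

One can avoid tameness by obtaining the second stage from a general result on preserving algebraic independence under specialization. Results of that kind appear in Eakin [E] and, for two polynomials and via the Jacobian criterion, in [MRSY, Lemma 2.2]. That route still requires a proof that a good specialization exists, followed by the third stage. It yields only the existence of some equivalence.

The proof in Section 2 needs no specialization result, because *every* $w$ gives an injective map. It has no induction, case distinction, Jacobian or generic choice, and it treats all $k$ at once. It relies on three textbook facts:

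- Automorphisms preserve irreducibility.
- A polynomial over a domain that vanishes on a product of infinite sets is zero.
- Any $n$ generators of $K[x_1,\dots,x_n]$ are algebraically independent.

## 4. Two consequences

The first consequence is the geometric form of the theorem. As in [SY], hypersurfaces are regarded as schemes, so an equivalence is an automorphism matching their defining ideals.

**Corollary 1.** *Let $p,q\in K[x]$, with $p$ a test polynomial. Every automorphism of $\mathbf A^{n+k}$ taking $V(q)\times\mathbf A^k$ onto $V(p)\times\mathbf A^k$ has the form*
$$(x,y)\mapsto(P(x),Q(x,y)),$$
*where $P$ is an automorphism of $\mathbf A^n$ taking $V(q)$ onto $V(p)$.*

*Proof.* The corresponding automorphism $\varphi$ of $K[x,y]$ takes the ideal $(p)$ to $(q)$. Hence $\varphi(p)=cq\in K[x]$ for some $c\in K^\times$, and Theorem B applies. $\blacksquare$

Shpilrain and Yu treat a second class of polynomials by a separate argument [SY, Proposition 1.4]. That class is contained in the first, so Theorem B covers both.

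**Corollary 2.** *Suppose that $p$ contains a monomial $x_1^{M_1}\cdots x_n^{M_n}$, with all $M_i>0$, that is divisible by every monomial of $p$. Then $p$ is a test polynomial, and so the conclusion of Theorem B holds for $p$.*

*Proof.* Let $\psi$ be an injective endomorphism fixing $p$, and put $d_i=\deg\psi(x_i)$. Injectivity gives $d_i\ge1$. The image of the given monomial has degree $\sum M_id_i$, and the image of every other monomial of $p$ has smaller degree. Hence
$$\sum M_id_i=\deg\psi(p)=\deg p=\sum M_i,$$
so every $d_i$ equals $1$. Thus $\psi$ is an injective affine substitution, and is therefore an automorphism. $\blacksquare$
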